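\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ov}[1]{\langle #1\rangle}
\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}

\begin{document}
\title{Maximal real curves of class 3 on real del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximal real curves in three times the anti-canonical class of a real del Pezzo surface of degree $2$ whose real part is a union of spheres. For four spheres, Manzaroli restricted their topology to $74$ types and realized $48$ of them. We prohibit $10$ of the other $26$. This completes the classification of the curves which meet at least two spheres: there are exactly $37$ types, and a single inequality describes them. The obstructions come from a congruence, valid in every odd class, and from a symplectic cut which reduces the problem to braids with three strands. When the real part of the surface is one sphere, we complete the classification of all maximal curves of this class.
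\end{abstract}

\tableofcontents

\section{Introduction}

The first part of Hilbert's 16th problem concerns the mutual position of the components of a real algebraic curve. Most of the known classifications take place on the plane, on quadrics or on ruled surfaces. Ambient surfaces with disconnected real part were considered by Mikhalkin, for cubic surfaces \cite{Mik98}, and by Manzaroli, for del Pezzo surfaces of degree $1$ and $2$ \cite{Man}. We continue the main classification of \cite{Man}, and we use its terminology.

\begin{defn}
A real del Pezzo surface $(X,\sigma)$ of degree $2$ is a \emph{$k$-sphere} surface, denoted by $X^k$, if its real part $\R X$ consists of $k$ spheres $X_1,\dots,X_k$. Here $1\le k\le4$. A curve in $X$ has \emph{class} $d$ if its homology class is $dc_1(X)$.
\end{defn}

\subsection{Classification and generalities}

Let $A\subset X^k$ be a non-singular real curve. The components of $\R A$ are its \emph{ovals}, and the components of $\R X\setminus\R A$ are its \emph{regions}. The homeomorphism type of $(\R X,\R A)$ is the \emph{real scheme} of $A$. A real scheme is \emph{realizable in $X^k$ and in class $d$} if it is the real scheme of a non-singular real algebraic curve of class $d$ on some $k$-sphere surface.

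A curve of class $d$ has at most $d(d-1)+2$ ovals, and it is \emph{maximal} if equality holds. Classes $1$ and $2$ are settled in \cite{Man}. In class $3$, maximal curves have $8$ ovals, and we describe them by the following number.

\begin{defn}
For each sphere $X_i$ which contains an oval of a real scheme $\Sc$, let $\nu_i$ be the largest number of boundary components of a region in $X_i$. Put $\nu(\Sc)=\sum(\nu_i-1)$, the sum being taken over these spheres.
\end{defn}

\subsection{$4$-sphere real degree $2$ del Pezzo surfaces}

By \cite[Theorem 3.9]{Man}, B\'ezout-type restrictions leave $74$ real schemes with $8$ ovals in $X^4$ and in class $3$, and $48$ of them are realizable. As far as we know, none of the other $26$ has been decided since. We decide all those whose ovals do not lie on a single sphere.

\begin{res}[Theorem \ref{thm:four}]
A real scheme $\Sc$ with $8$ ovals, not all on the same sphere, is realizable in $X^4$ and in class $3$ if and only if $\nu(\Sc)\ge4$.
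\end{res}

The constructions needed for this statement are those of \cite{Man}. Our contribution consists of two obstructions. The first is an application of Mikhalkin's extension \cite{Mik94} of Rokhlin's congruence. It gives a restriction of a kind that was looked for in \cite{Man}.

\begin{res}[Proposition \ref{prop:cong}]
The real part of a maximal curve of odd class $d$ in $X^4$ bounds a subsurface of $\R X^4$ whose Euler characteristic is congruent to $(d^2+7)/2$ modulo $8$.
\end{res}

The second obstruction applies to non-maximal curves too. The notation is recalled in Section \ref{sec:encoding}.

\begin{res}[Proposition \ref{prop:cut}]
If a non-singular real curve of class $3$ in $X^4$ meets at least two spheres, then its arrangement on a sphere never contains $\ov2\sqcup\ov2$ or $1\sqcup\ov1\sqcup\ov2$.
\end{res}

Here is the idea of the proof. Working with symplectic curves, we erase ovals until some sphere carries exactly one, and we cut $X^4$ along that sphere. The result is a real conic bundle whose singular fibers are all real, and the curve becomes a $4$-section of it. Its real part determines a braid with three strands, up to finitely many choices, and this braid must be quasipositive.

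Degenerations along real spheres are used in \cite{Man} for constructions and in \cite{Bru} for enumerative purposes. The quasipositivity method is due to Orevkov \cite{Ore99}, and our passage from four to three strands is a topological form of his cubic resolvent method; see \cite{OS}. A related description of real monodromy in the modular group appears in \cite{DS}.

We do not decide the $16$ remaining real schemes in $X^4$, which have all their ovals on one sphere. Fifteen of them have $\nu\le3$. The last one is $2\sqcup\ov1\sqcup\ov1\sqcup\ov1$, which is realizable symplectically \cite[Proposition 3.11]{Man}.

\subsection{$1$-sphere real degree $2$ del Pezzo surfaces}

In $X^1$, Manzaroli leaves $28$ real schemes with $8$ ovals in class $3$ and realizes $17$ of them \cite[Proposition 3.10]{Man}. We realize ten more and prohibit the last one.

\begin{res}[Theorem \ref{thm:one}]
A real scheme with $8$ ovals is realizable in $X^1$ and in class $3$ if and only if at least five of its regions are disks.
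\end{res}

In particular, the $16$ arrangements above all occur in $X^1$. Any obstruction to one of them in $X^4$ has to use the three empty spheres.

\section{Preliminaries}

\subsection{Encoding real schemes}\label{sec:encoding}

We remove a point from a sphere and encode ovals in the resulting plane. An integer $l$ stands for $l$ ovals lying outside each other, $\ov\Sc$ for an oval surrounding $\Sc$, and $\Sc\sqcup\Sc'$ for two arrangements side by side. Colons separate different spheres, and empty spheres are omitted.

An arrangement on a sphere is determined by its \emph{tree}, whose vertices are the regions and whose edges are the ovals. The leaves are the regions which are disks. We say that $\Sc$ \emph{contains} $\Sc'$ if the tree of $\Sc'$ is a subtree of the tree of $\Sc$. Equivalently, one obtains $\Sc'$ by repeatedly erasing an oval which bounds a disk region.

\subsection{Real symplectic curves}

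Fix a K\"ahler form $\omega$ on $X$ with $[\omega]=c_1(X)$ and $\sigma^*\omega=-\omega$. A \emph{real symplectic curve} is a closed embedded $\sigma$-invariant symplectic surface $A\subset X$. Non-singular real algebraic curves are examples.

By the equivariant Weinstein theorem, a neighborhood of $X_i$ is identified with a neighborhood of the zero section of $T^*X_i$, with $\sigma(x,p)=(x,-p)$. At a point $x$ of an oval, we have $T_xA=T_x\R A\oplus\R\xi(x)$, where the covector $\xi(x)$ does not vanish on $T_x\R A$. Thus $A$ is tangent along the oval to the \emph{ribbon} $\{(x,u\xi(x)):u\in\R\}$.

After a $C^1$-small equivariant isotopy, we may assume that $A$ coincides with its ribbons near $X_i$. A ribbon depends only on the oval and on the transverse line field $\ker\xi$. Any two ovals with transverse line fields are related by a diffeomorphism of the sphere.

\begin{lem}\label{lem:erase}
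If an oval of a real symplectic curve bounds a disk region, there is a real symplectic curve of the same class whose real part is obtained by erasing this oval.
\end{lem}

\begin{proof}
Choose coordinates in which the region is the unit disk of $\R^2=\C$ and $\ker\xi$ is radial. For small $\varepsilon$, the part of $A$ in $\{|x|<1+\varepsilon,\ |p|<\varepsilon\}$ is $\{(e^{i\theta},u\,ie^{i\theta}):|u|<\varepsilon\}$. Replace it by the cylinder
\[
\{(r(u)e^{i\theta},\ g(u)\,ie^{i\theta}):|u|<\varepsilon\},
\]
where $r$ is odd with $|r|\le1$, the function $g$ is even with $0<g<\varepsilon$, the derivative $(rg)'$ is positive, and $(r,g)=(1,u)$ for $u$ close to $\varepsilon$. The two cylinders have the same ends.

The Liouville form restricts to $rg\,d\theta$, so the new cylinder is symplectic. It is embedded, because $x\wedge p=rg$ determines $u$, and then $p$ determines $\theta$. The involution $\sigma$ acts on it by $(u,\theta)\mapsto(-u,\theta+\pi)$, without fixed points. The modification takes place in a contractible set, so the class is unchanged.
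\end{proof}

\subsection{Braids with three strands}

Equip $\Z e\oplus\Z f$ with the skew form such that $e\cdot f=1$. For a primitive vector $v$ and $s\in\R$, put
\[
T_v^s(x)=x+s(v\cdot x)v .
\]
The braid group $B_3$ is the preimage of $SL_2(\Z)$ in the universal cover of $SL_2(\R)$. It acts on the universal cover of the circle of rays in $\R^2$, which we orient clockwise. We write $u\le u'$ if $u(x)\le u'(x)$ at every point $x$ of this line. This partial order is invariant under left and right multiplication.

We also write $T_v$ for the lift of $T_v^1$ which has fixed points. Then $T_v\ge1$. The standard generators of $B_3$ are $a=T_e$ and $b=T_f$, and every $T_v$ has degree (exponent sum) $1$. The element $\Delta=aba=bab$ is a quarter turn, and conjugation by $\Delta$ exchanges $a$ and $b$. The central element $\Delta^2=a^2ba^2b=b^2ab^2a$ generates the kernel of $B_3\to PSL_2(\Z)$.

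Put $\beta=b^{-2}$, and let $I$ be a lift of the closed quadrant going from $f$ to $e$.

\begin{lem}\label{lem:order}
\begin{enumerate}[label=(\roman*)]
\item Reading words in $a^{\pm1},b^{\pm1}$ backwards preserves the order.
\item The intervals $\beta(I)$ and $a(I)$ are contained in $I$, and $\beta(I)$ lies strictly before $a(I)$.
\item If $k,l$ are positive integers and $kl\,(v\cdot w)^2>4$, then $T_v^kT_w^l\not\le\Delta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The reflection $(e,f)\mapsto(e,-f)$ lifts to a decreasing involution $r$ of the line, and the reverse of $u$ is $ru^{-1}r$. This gives (i). For (ii), the interval $\beta(I)$ goes from $f$ to $e+2f$, and $a(I)$ goes from $e+f$ to $e$.

In (iii), the trace is $2-kl(v\cdot w)^2<-2$, so the eigenvalues are negative and distinct. Since the braid is $\ge1$, it moves an eigendirection forward by at least $\pi$. The derivative of the action there is not $1$, so some nearby direction is moved by more than $\pi$.
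\end{proof}

\section{Real curves of class $3$ on $k$-sphere real del Pezzo surfaces}

\subsection{Main results}

We first state the three obstructions. They are proved in Sections \ref{sec:cong}, \ref{sec:conic} and \ref{sec:triple} respectively.

\begin{prop}\label{prop:cong}
Let $A\subset X^4$ be a maximal real algebraic curve of odd class $d$. Then $\R X$ splits into two subsurfaces $B_1,B_2$ with common boundary $\R A$ such that
\[
\chi(B_1)\equiv\chi(B_2)\equiv\frac{d^2+7}{2}\pmod8 .
\]
If $d=3$, one of them consists of exactly four regions.
\end{prop}

\begin{prop}\label{prop:cut}
Let $A\subset X^4$ be a real symplectic curve of class $3$ with an oval on $X_2$. Then its arrangement on $X_1$ contains neither $\ov2\sqcup\ov2$ nor $1\sqcup\ov1\sqcup\ov2$.
\end{prop}

\begin{prop}\label{prop:triple}
The real scheme $\ov1\sqcup\ov1\sqcup\ov1\sqcup\ov1$ is not realizable in $X^1$ and in class $3$.
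\end{prop}

\begin{thm}[$k=4$ and class $3$]\label{thm:four}
Let $\Sc$ be a real scheme with $8$ ovals, not all on the same sphere. Then $\Sc$ is realizable in $X^4$ and in class $3$ if and only if $\nu(\Sc)\ge4$. There are exactly $37$ such real schemes.
\end{thm}

\begin{proof}
Suppose that $\Sc$ is realizable and occupies $t\ge2$ spheres. By \cite[Proposition 3.14 and Lemma 3.16]{Man}, three leaves of one tree span at most $7-t$ edges, and the diameters of two trees add up to at most $8-t$. This leaves the $47$ real schemes counted in Table \ref{tab:four}. The real schemes with $t\ge2$ and $\nu\ge4$ are $37$ of these, and they are all realized in \cite[Table 3]{Man}. The other ten are written in the last two columns of Table \ref{tab:four}.

Consider one of the five real schemes in the fourth column, and color its regions in two colors so that adjacent regions have different colors. Counting on the occupied spheres, each color is used at least
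\[
4+1,\quad 4+1,\quad 3+2,\quad 3+1+1,\quad 3+1+1
\]
times respectively. This contradicts Proposition \ref{prop:cong}. The five real schemes in the last column contradict Proposition \ref{prop:cut}.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|l|l|}
\hline
Ovals per sphere & Allowed in \cite{Man} & $\nu\ge4$ & Prohibited by \ref{prop:cong} & Prohibited by \ref{prop:cut}\\
\hline
$7,1$ & 10 & 5 & $3\sqcup\ov3:1$ & $\ov2\sqcup\ov3:1$\\
 & & & $2\sqcup\ov1\sqcup\ov2:1$ & $1\sqcup\ov1\sqcup\ov3:1$\\
 & & & & $1\sqcup\ov2\sqcup\ov2:1$\\
\hline
$6,2$ & 7 & 5 & & $\ov2\sqcup\ov2:2$\\
 & & & & $1\sqcup\ov1\sqcup\ov2:2$\\
\hline
$5,3$ & 8 & 7 & $2\sqcup\ov2:\ov{\ov1}$ & \\
\hline
$4,4$ & 4 & 4 & & \\
\hline
$6,1,1$ & 3 & 2 & $2\sqcup\ov3:1:1$ & \\
\hline
$5,2,1$ & 3 & 2 & $2\sqcup\ov2:2:1$ & \\
\hline
others with $t=3$ & 7 & 7 & & \\
\hline
$t=4$ & 5 & 5 & & \\
\hline
\end{tabular}
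\caption{Real schemes with $8$ ovals on $t\ge2$ spheres of $X^4$.}\label{tab:four}
\end{table}

\begin{thm}[$k=1$ and class $3$]\label{thm:one}
A real scheme with $8$ ovals is realizable in $X^1$ and in class $3$ if and only if at least five of its regions are disks. There are exactly $27$ such real schemes.
\end{thm}

\begin{proof}
There are $1$, $3$, $9$ and $14$ trees with $8$ edges and respectively $8$, $7$, $6$ and $5$ leaves. Together with the real scheme of Proposition \ref{prop:triple}, they are the $28$ candidates of \cite[Proposition 3.10]{Man}. Seventeen of the $27$ are realized in \cite{Man}, and the other ten in Proposition \ref{prop:constr}.
\end{proof}

\subsection{Obstructions and congruences}\label{sec:cong}

We use the following special case of \cite[Theorem 1, Addendum 1(a) and Section 2.1]{Mik94}. Let $X$ be a simply connected non-singular real projective surface whose real part is a union of spheres. Let $A\subset X$ be a maximal curve such that $[\R X]+[A]$ is dual to $w_2(X)$. Then $\R X$ splits into two subsurfaces $B_1,B_2$ with boundary $\R A$, and
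\begin{equation}\label{eq:mik}
\chi(B_j)\equiv\frac{A^2+\chi(\R X)-\operatorname{sign}(X)}4\pmod8 .
\end{equation}
The Brown invariant in the general formula vanishes here, because every $1$-cycle of $B_j$ bounds in $\R X$.

\begin{proof}[Proof of Proposition \ref{prop:cong}]
For $X^4$, the $(-1)$-eigenspace of $\sigma_*$ on $H_2(X;\Z)$ is generated by $c_1$; see \cite[Section 3.1]{Man}. Since $c_1^2=2$, we have $\sigma_*x=x-(x\cdot c_1)c_1$. Hence
\[
x\cdot\sigma_*x=x^2-(x\cdot c_1)^2\equiv0\pmod2 .
\]
By Arnold's lemma \cite{Arn}, $x\cdot[\R X]\equiv x\cdot\sigma_*x$, so $[\R X]=0$ modulo $2$. As $d$ is odd, $[A]$ is dual to $w_2(X)$. Now apply \eqref{eq:mik} with $A^2=2d^2$, $\chi(\R X)=8$ and $\operatorname{sign}(X)=-6$.

Let $d=3$, and let $n_j$ be the number of regions in $B_j$, empty spheres included. Then $\chi(B_j)=2n_j-8$, so $4$ divides $n_j$. Both $n_j$ are positive and $n_1+n_2=12$. Therefore $\{n_1,n_2\}=\{4,8\}$.
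\end{proof}

\subsection{Obstructions and conic bundles}\label{sec:conic}

Suppose that Proposition \ref{prop:cut} fails. By Lemma \ref{lem:erase}, there is then a real symplectic curve $A$ of class $3$ with one oval on $X_2$, no oval on $X_3\cup X_4$, and with arrangement
\begin{equation}\label{eq:two}
\ov2\sqcup\ov2\qquad\text{or}\qquad1\sqcup\ov1\sqcup\ov2
\end{equation}
on $X_1$. We fix such a curve throughout this section.

\subsubsection{Cutting along a sphere}

\begin{lem}\label{lem:bundle}
There are a real symplectic $4$-manifold $S$ with $\R S=X_1\sqcup X_3\sqcup X_4$, a real Lefschetz fibration $\pi:S\to\C P^1$ by spheres, and a real symplectic curve $C\subset S$ with $\R C=\R A\cap X_1$, such that:
\begin{enumerate}[label=(\arabic*)]
\item The three spheres project onto three disjoint arcs of $\R P^1$. The singular fibers are the six fibers over their endpoints, and each has two conjugate components.
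\item The curve $C$ meets each of these components transversely in two points, away from the node.
\item The map $\pi|_C$ is a branched cover of degree $4$ with $18$ simple critical points, lying in distinct fibers.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a round metric on $X_2$ for which the oval is the equator and $\ker\xi$ is tangent to the meridians. The ribbon is then invariant under the geodesic flow. Perform the symplectic cut \cite{Ler} which removes $\{|p|<\varepsilon\}\subset T^*X_2$ and collapses the orbits of this flow in $\{|p|=\varepsilon\}$.

We obtain a symplectic manifold $S$, deformation equivalent to $X$, in which the collapsed orbits form a symplectic sphere $E$ with $E^2=-2$; see \cite[Section 2.2]{BLW}. The involution descends to $S$. It reverses oriented geodesics, so $E$ has no real point. The curve $A$ descends to a real symplectic curve $C$ which meets $E$ symplectically orthogonally in two points.

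Write $c_1=c_1(S)$, so that $c_1^2=2$ and $c_1\cdot E=0$. The classes $[C]-3c_1$ and $[\omega_S]-c_1$ vanish on $S\setminus E$, so they are multiples of $E$. Pairing with $E$ gives
\[
[C]=3c_1-E,\qquad[\omega_S]=c_1-\lambda E\quad\text{with }\lambda>0 .
\]
The class $F=c_1-E$ satisfies $F^2=0$ and $c_1\cdot F=2$. On a del Pezzo surface of degree $2$, such a class is the fiber class of a conic bundle, and its Gromov--Witten invariant through one point is $1$. Hence, for any tamed $J$, every point of $S$ lies on a stable $J$-curve of genus $0$ and class $F$.

Take a tamed $J$ for which $\sigma$ is anti-holomorphic and $C$, $E$ are holomorphic. Every irreducible $J$-curve $D\ne E$ has $c_1\cdot D=\omega_S(D)+\lambda E\cdot D>0$. So a stable curve as above consists of $nE$, with $n\ge0$, and of either one sphere with $c_1=2$ or two spheres with $c_1=1$.

By adjunction and $b_2^+=1$, the spheres with $c_1=1$ are embedded $(-1)$-spheres, and there are finitely many of them. The first case therefore occurs. In that case adjunction gives $0\le(F-nE)^2=-4n-2n^2$, so $n=0$ and $F$ is represented by an embedded sphere. By positivity of intersections, every component of a curve of class $F$ now has zero intersection with $F$. As $F\cdot E=2$, we always have $n=0$.

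Thus the curves of class $F$ are embedded spheres or pairs of $(-1)$-spheres meeting once transversely. They are the fibers of a Lefschetz fibration \cite{McD,Wen}, which is preserved by $\sigma$. The base is a sphere because $b_1(S)=0$, and there are $\chi(S)-4=6$ singular fibers.

On each sphere of $\R S$, the map $\pi$ lifts to a function with values in the universal cover of $\R P^1$. Its maximum and its minimum are nodes of fibers, and this accounts for all six nodes. The components of a singular fiber are exchanged by $\sigma$: otherwise each of them would have a real circle, one-sided in $\R S$. So the real part of every fiber is connected or empty, and (1) follows.

We have $C\cdot F=4$ and $\chi(C)=c_1\cdot C-C^2=-10$. Away from $C\cup E$, we are free to perturb $J$ equivariantly. For a generic choice, $C$ avoids the nodes, is transverse to the singular fibers, and has only simple tangencies with the other fibers, at most one in each. Then (2) follows by symmetry, and (3) from the Riemann--Hurwitz formula.
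\end{proof}

\subsubsection{The braid of the real part}

Orient $\R P^1$ as the boundary of the upper half-plane. The real fibers sweep $X_1$ by circles, from a first node to a last node. Each circle meets $\R C$ in at most four points. Color the regions of $X_1$ alternately black and white, the first node being black.

At a real critical point of $\pi|_C$, an arc of the moving circle appears or disappears. Give the critical point the color $\wh$ or $\bl$ of this arc. Group the real critical points, in their order, into consecutive pairs. Between the two points of a pair, the circle meets $\R C$ twice. Between two pairs, it meets $\R C$ in $0$ or $4$ points. Attach braids to the pairs as follows:
\begin{equation}\label{eq:letters}
[\wh\wh]=a,\qquad[\bl\bl]=b,\qquad[\wh\bl]=aba^{-1}=b^{-2}\Delta,\qquad[\bl\wh]=bab^{-1}=a^{-2}\Delta .
\end{equation}
Attach $a$ to a white node and $b$ to a black node. Let $\Psi_1$ be the product of all these braids from left to right, beginning with the first node of $X_1$ and ending with the last.

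\begin{lem}\label{lem:mono}
There are $x,y\in\{a,b\}$ such that $\Psi_1x^2y^2\le\Delta^5$.
\end{lem}

\begin{proof}
For a non-critical value $s$, let $H_s$ be the first homology of the double cover of $\pi^{-1}(s)$ branched at its four points on $C$. These lattices form a local system, defined up to sign. Choose the sign of the intersection form so that the counterclockwise monodromy around a tangent fiber is $T_v$, where $v$ is the vanishing cycle. Around a singular fiber the monodromy is then of the form $T_v^2$, by Lemma \ref{lem:bundle}(2).

For real $s$, the two lifts of $\sigma$ act on $H_s$ by $\pm\rho$, where $\det\rho=-1$ and $\rho^2=1$. Call the eigenlines of $\rho$ the \emph{axes}. A \emph{frame} is a basis $(e,f)$ of $H_s$ which spans the axes and satisfies $e\cdot f=1$.

Start at a real point $s_0$ just before the arc $\pi(X_1)$, and go once around $\R P^1$, passing above the critical values. Identify all the lattices along this path with $H_{s_0}$. Consider a real critical value with monodromy $T_v^k$, and let $\rho,\rho'$ be the reflections before and after it. The transport below this value is conjugate, by the real structure, to the transport above it. This gives $T_v^k=\pm\rho'\rho$. Since $v$ spans an axis, $\rho'=\pm T_v^{k/2}\rho\,T_v^{-k/2}$. So the axes are moved by $T_v^{k/2}$.

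Over the arc $\pi(X_1)$, choose the lift of $\sigma$ which fixes the preimages of black points and exchanges those of white points. Call its invariant axis black and the other axis white. At a real critical point, the vanishing cycle is the preimage of the small arc. At a node, it is a component of the preimage of the real circle. In both cases it spans the axis of the corresponding color.

Just after the first node, the chosen lift has two fixed circles, so a frame exists. Since $T_v$ is integral, there is also a frame $(e,f)$ at $s_0$. We take $e$ white and $f$ black.

A node, or a pair of critical points of the same color, changes the current frame by $T_e$ or $T_f$, according to the color. For a pair $\wh\bl$, the map $T_{e+2f}^{1/2}T_e^{1/2}$ sends $(e,f)$ to $(-2f,f+e/2)$. So the new frame is $(-f,e+2f)$, which is the image of $(e,f)$ under $aba^{-1}$. Likewise a pair $\bl\wh$ gives $(2e-f,e)$, the image under $bab^{-1}$. The two nodes of $X_3$ have the same vanishing cycle, so together they contribute $a^2$ or $b^2$. The same holds for $X_4$. Hence the final frame is the image of the initial one under a braid $\Psi=\Psi_1x^2y^2$.

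Let $c$ be the number of critical values in the upper half-plane. All of them come from tangent fibers, so the monodromy along our path lifts to a product $\mu$ of $c$ braids of the form $T_v$. It sends the final axes to the initial ones. Therefore $\mu\Psi$ preserves the pair $\{\R e,\R f\}$, and it is a power of $\Delta$. There are $18-2c$ real critical points, so its degree is $c+(9-c)+6=15$. Thus $\mu\Psi=\Delta^5$, and $\mu\ge1$ gives the claim.
\end{proof}

\begin{lem}\label{lem:word}
There are a word $W=a^{m_0}\beta a^{m_1}\beta\cdots\beta a^{m_n}$, with $m_i\ge0$, and a word $N$ of length $3$ in the letters $a,\beta$, with $j$ letters $\beta$, such that
\begin{equation}\label{eq:main}
j\equiv n\pmod2\qquad\text{and}\qquad W\le\Delta^{2+j-n}N .
\end{equation}
Moreover:
\begin{enumerate}[label=(\arabic*)]
\item $n\ge2$ and $n+\sum m_i=6$;
\item $m_0,m_n\le2$, and $m_i\le1$ for $0<i<n$;
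\item if $n=2$, then $(m_0,m_1,m_2)$ is $(2,0,2)$, $(1,1,2)$ or $(2,1,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} We simplify the position of the ovals by an isotopy of $X_1$, keeping the inequality of Lemma \ref{lem:mono}. Consider two consecutive critical points between which the circle has four points on $\R C$.

If their colors differ, they are the ends of a zigzag, and we cancel them. Up to exchanging the colors, this replaces a factor $[p\,\wh][\bl\,q]$ of $\Psi_1$ by $[p\,q]$. The braid does not increase: for $(p,q)=(\wh,\bl)$ we have $aba^{-1}\le ab$, and in the other three cases a factor $\ge1$ is deleted.

If their colors agree, either they are the two extrema of an oval, or an arc appears and the opposite arc disappears. In the latter case we exchange their order, which does not change $\Psi_1$.

After these moves, every oval has exactly two critical points, so there are six pairs. The color changes only inside pairs. Split the sequence of critical points into maximal \emph{runs} of one color, numbered $0,\dots,n$. Let $m_i$ be the number of pairs contained in the $i$-th run. Then $n+\sum m_i=6$.

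\emph{Step 2.} The \emph{host} of a critical point is the adjacent region of the opposite color. Two consecutive points of a run have the same host. Indeed, either they are the extrema of one oval, or the part of the intermediate circles which has the color of the host is connected. The hosts of consecutive runs are adjacent regions.

A region which is never a host is swept by a single arc, so it is a disk. Each arrangement in \eqref{eq:two} has three regions which are not disks. They form a chain, with $(3,2,3)$ or $(2,3,3)$ boundary components. Hence $n\ge2$.

The first and last runs have $2m_i+1$ points, so their hosts have at least $m_i+1$ boundary ovals. Any other run has $2m_i+2$ points. The oval met by the circle just before such a run bounds its host and contains at most one of these points. So this host has at least $m_i+2$ boundary ovals, which proves (2).

If $n=2$, the three hosts are the three regions of the chain, in one of the two orders. Since $\sum m_i=4$, the bounds just obtained are equalities. This proves (3).

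\emph{Step 3.} The first run is white, and the last node has the color opposite to the last run. Use \eqref{eq:letters} and move every $\Delta$ to the right. After renaming $x$ and $y$, the inequality of Lemma \ref{lem:mono} becomes $bWb\,x^2y^2\Delta^n\le\Delta^5$, that is,
\[
W\le b^{-1}\Delta^{5-n}y^{-2}x^{-2}b^{-1}.
\]
From $bab^{-1}=a^{-1}ba$ and $\Delta^2=a^2ba^2b=b^2ab^2a$, the right-hand side is
\[
\begin{array}{c|cccc}
(x,y)&(b,b)&(a,b)&(b,a)&(a,a)\\ \hline
n\text{ odd}&\Delta^{5-n}\beta^3&\Delta^{3-n}\beta a^2&\Delta^{3-n}a^2\beta&\Delta^{3-n}a\beta a\\
n\text{ even}&\Delta^{4-n}a\beta^2&\Delta^{2-n}a^3&\Delta^{4-n}\beta a\beta&\Delta^{4-n}\beta^2a
\end{array}
\]
and every entry has the form required in \eqref{eq:main}.
\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
We show that Lemma \ref{lem:word} cannot hold. Since $n\ge2$, $j\le3$ and $n\equiv j\pmod 2$, we have $n\ge j$.

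\emph{Case $n\ge j+4$.} Then $W\le\Delta^{-2}N$. But $W(I)\subset I$, whereas $\Delta^{-2}N(I)$ lies strictly before $I$.

\emph{Case $n=j+2$.} Then $W\le N$. Cancel the longest common prefix of these words in $a,\beta$, and then the longest common suffix. We get $W'\le N'$, where $W'$ has one more $a$ and two more $\beta$'s than $N'$. As $W'$ contains $a$, it moves the initial point of $I$ strictly forward. So $N'$ is not empty.

By Lemma \ref{lem:order}(i) and (ii), the word $W'$ begins and ends with $\beta$, and $N'$ begins and ends with $a$. Thus $N'$ is $a$, $a^2$, $a^3$ or $a\beta a$, and $W'$ has at least as many $a$'s as $\beta$'s. It follows that $W'$ contains $\beta a^m\beta$ with $m\ge2$. This contradicts Lemma \ref{lem:word}(2).

\emph{Case $n=j$.} Then $WN^{-1}\le\Delta^2$, and this condition is invariant under conjugation. Put
\[
\tau_p=\beta^pa\beta^{-p}=T_{e+2pf},\qquad\text{so that}\qquad W=\tau_0^{m_0}\cdots\tau_n^{m_n}\beta^n .
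\]
By Lemma \ref{lem:order}(iii), none of the braids
\begin{equation}\label{eq:bad}
\tau_p\tau_q\ \ (q\ge p+2),\qquad\tau_p^2\tau_{p+1},\qquad\tau_p\tau_{p+1}^2
\end{equation}
is $\le\Delta^2$.

If $n=3$, then $WN^{-1}=\tau_0^{m_0}\cdots\tau_3^{m_3}$, with $\sum m_i=3$ and all $m_i\le2$. This braid is greater than or equal to one of those in \eqref{eq:bad}, a contradiction.

If $n=2$, then by reversing the words we may assume that $(m_0,m_1,m_2)\ne(2,1,1)$. So $WN^{-1}=U\tau_p^{-1}$, where $U$ is $\tau_0^2\tau_2^2$ or $\tau_0\tau_1\tau_2^2$, and $p\in\{0,1,2\}$.
\begin{itemize}
\item For $p=0$, it is conjugate to $\tau_0\tau_2^2\ge\tau_0\tau_2$ or to $\tau_1\tau_2^2$.
\item For $p=2$, it is $\ge\tau_0\tau_2$.
\item For $p=1$, it is $\ge\tau_0\tau_2\tau_1^{-1}$. The three factors of this braid act successively by
\[
e+2f\ \mapsto\ e+2f\ \mapsto\ -e-6f\ \mapsto\ -7e-6f ,
\]
and the total clockwise rotation exceeds $\pi$.
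\end{itemize}
In each case $WN^{-1}\not\le\Delta^2$.
\end{proof}

\subsection{Obstructions and triple covers}\label{sec:triple}

In $X^4$, the real scheme of Proposition \ref{prop:triple} is prohibited in \cite[Lemma 3.17]{Man} by an argument which uses the empty spheres. In $X^1$ we follow instead the method of Viro and Zvonilov \cite{VZ}.

\begin{proof}[Proof of Proposition \ref{prop:triple}]
Suppose that $A$ realizes this real scheme. Its regions are four disks, four annuli and a central region $R_0$ with $\chi(R_0)=-2$.

Let $Z\to X$ be the cyclic triple cover branched along $A$, with deck transformation $g$. Let $V\subset H_2(Z;\C)$ be the eigenspace of $g$ for $\zeta=e^{2\pi i/3}$. The Hermitian intersection form on $V$ is non-degenerate, and its positive index is
\[
p_g(Z)=h^0(\mathcal O_X)+h^0(-K_X)=4 .
\]
Real cube roots identify $\R X$ with $\R Z$. Each oriented region $R$ thus gives a cycle $\widehat R=\sum_k\zeta^{-k}g^kR$ in $V$.

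Take a vector field on $\R Z$ which is tangent to the ovals and non-zero along them. Multiply it by $i$, and push the three sheets $g^k\R Z$ along the images of this field under $g^k$. Counting zeros shows that the $\widehat R$ are pairwise orthogonal, with squares $-3\chi(R)$. So the five regions which are not disks span a positive semi-definite subspace of $V$. They are therefore linearly dependent.

We reduce this relation modulo $\theta=1-\zeta$. Let $K$ be the cellular chain complex of $(Z,A)$, tensored over the group ring with $\Z[\zeta]$. It is free, $H_2(K)\otimes_{\Z[\zeta]}\C\cong V$, and $K/\theta K$ is the chain complex of $(X,A)$ over $\F_3$.

We have $H_4(K)=0$, while $H_4(X,A;\F_3)$ and $H_3(X,A;\F_3)$ have dimension $1$. By universal coefficients, $H_3(K)$ has $\theta$-torsion, and consequently $H_2(K)$ has none. Hence a relation in $H_2(K)$ can be divided by $\theta$ until its reduction is non-trivial. We obtain a non-zero function $\bar\iota$ from the regions to $\F_3$, vanishing on the disks, such that $\sum\bar\iota(R)R=0$ in $H_2(X,A;\F_3)$.

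The boundary of this chain is a non-trivial relation between the ovals in $H_1(A;\F_3)$. As $A$ is maximal, it equals $-\partial A_+$, where $A_+$ is one of the two halves of $A$. Lift $\bar\iota$ to an integer-valued function $\iota$ such that
\[
\eta=A_++\sum\iota(R)R
\]
is a cycle. On each disk, $\iota-\iota(R_0)\in\{-2,0,2\}$. The values of $\iota$ on the disks are congruent modulo $3$, hence equal, and we may take them to be $0$.

Now $\eta-\sigma_*\eta=[A]$ and $\eta\cdot c_1=3$. Rokhlin's computation \cite{Rok} gives $\eta\cdot\sigma_*\eta=-\sum\iota(R)^2\chi(R)$. Therefore $\eta^2=9+2\iota(R_0)^2\ge9$. But the Hodge index theorem gives $\eta^2\le(\eta\cdot c_1)^2/c_1^2=9/2$.
\end{proof}

\subsection{Constructions}

We construct curves on a blown-up ellipsoid, starting from the union of a curve of bidegree $(3,3)$ and three plane sections. All angles in this section are in degrees.

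\begin{prop}\label{prop:constr}
The ten real schemes of Table \ref{tab:one} are realizable in $X^1$ and in class $3$.
\end{prop}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|l|}
\hline
Real scheme & $\delta$ & $\phi_1,\phi_2,\phi_3$ & Points cut off by $L_{12}$, $L_{13}$, $L_{23}$\\
\hline
$2\sqcup\ov{\ov{\ov3}}$ & 10 & $60,70,80$ & all, all, all\\
$2\sqcup\ov{\ov{1\sqcup\ov2}}$ & 10 & $45,50,70$ & $\{0,+\}$, all, all\\
$2\sqcup\ov{\ov{2\sqcup\ov1}}$ & 10 & $40,45,70$ & $\{+\}$, all, all\\
$2\sqcup\ov{1\sqcup\ov{1\sqcup\ov1}}$ & 10 & $35,50,60$ & $\{+\}$, $\{0,+\}$, all\\
$2\sqcup\ov{\ov1\sqcup\ov2}$ & 10 & $-5,40,120$ & $\{0,+\}$, $\{-\}$, all\\
$3\sqcup\ov{\ov1\sqcup\ov1}$ & 10 & $-5,5,40$ & $\{0\}$, $\{0,+\}$, $\{+\}$\\
$3\sqcup\ov{\ov3}$ & 10 & $38,42-\varepsilon,55$ & $\emptyset$, $\{0,+\}$, $\{0,+\}$\\
$2\sqcup\ov{\ov4}$ & 10 & $38,42-\varepsilon,70$ & $\emptyset$, all, all\\
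$2\sqcup\ov{2\sqcup\ov2}$ & 10 & $20,60-\varepsilon,65$ & $\emptyset$, $\{+\}$, all\\
$2\sqcup\ov1\sqcup\ov1\sqcup\ov1$ & 60 & $10,130,250$ & $\{-\}$, $\{0\}$, $\{+\}$\\
\hline
\end{tabular}
\caption{Real schemes realized in $X^1$ and in class $3$. Here $\varepsilon>0$ is small.}\label{tab:one}
\end{table}

\begin{proof}
\emph{Step 1: a cubic, a conic and a triangle.} The cubic $\Gamma=\{z(x^2+y^2)=x^3-3xy^2\}$ has a solitary node $o=[0:0:1]$. Its real branch is parametrized by $\gamma(\phi)=(\cos\phi,\sin\phi,\cos3\phi)$. For $\delta\in\{10,60\}$, put $\kappa=3-4\sin^2\delta$ and
\[
q=(\kappa-1)^2x^2+(\kappa+1)^2y^2-(z-\kappa x)^2 .
\]
The set $D=\{q\le0\}\subset\R P^2$ is a disk containing $o$, and
\[
q(\gamma(\phi))=(\sin3\phi-\kappa\sin\phi)^2=\bigl(4\sin(\phi+\delta)\sin\phi\,\sin(\phi-\delta)\bigr)^2 .
\]
So the real branch lies outside $D$, except for three points of simple tangency with $\partial D$. These are $P_-,P_0,P_+$, with parameters $-\delta,0,\delta$.

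Let $L_{ij}$ be the line through $\gamma(\phi_i)$ and $\gamma(\phi_j)$. It has an equation $\ell$ with $\ell(0,0,1)=1$ and
\[
\ell(\gamma(\psi))=-4\sin(\phi_i-\psi)\sin(\phi_j-\psi)\cos(\phi_i+\phi_j+\psi).
\]
Indeed, the right-hand side is $\cos3\psi$ plus a linear combination of $\cos\psi$ and $\sin\psi$. In particular, three points are collinear exactly when their parameters add up to $90$ modulo $180$. Each row of Table \ref{tab:one} therefore gives a triangle, whose vertices lie on $\Gamma$ and outside $D$.

The line $L_{ij}$ separates a point of $D$ from $o$ exactly when $\ell/(z-\kappa x)$ is negative at that point. For $\psi\in\{-\delta,0,\delta\}$, the form $z-\kappa x$ is negative at $\gamma(\psi)$, except when $(\delta,\psi)=(60,0)$. So $L_{ij}$ cuts off $\gamma(\psi)$ from $o$ if and only if
\[
\sin(\phi_i-\psi)\sin(\phi_j-\psi)\cos(\phi_i+\phi_j+\psi)<0,
\]
with the opposite inequality in the exceptional case. This gives the last column of the table.

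Consider the three rows involving $\varepsilon$. For $\varepsilon=0$, the line $L_{12}$ passes through $P_+$, transversely to $\Gamma$ and hence to $\partial D$. For small $\varepsilon>0$, it therefore cuts a chord of $D$ with an endpoint close to $P_+$. Thus, in every row, the three lines cut three disjoint chords of $D$ which avoid $o,P_-,P_0,P_+$.

\emph{Step 2: a curve on the ellipsoid.} Perturb $q$ so that $D$ grows slightly and meets the real branch in three short arcs. Then perturb $\Gamma$ to a non-singular cubic with a small oval near $o$, and move the three vertices slightly so that they stay on it.

Let $Q=\{w^2+q=0\}\subset\C P^3$. Its real part is a sphere, the double of $D$. The preimage of $\Gamma$ has five small ovals: two over $o$, and one near each of $P_-,P_0,P_+$. The three chords lift to three more ovals. These eight ovals are disjoint.

The last column of the table determines their arrangement, which is the one in the first column. In the rows involving $\varepsilon$, the first chord gives an oval bounding a disk region, adjacent to the same region as the oval near $P_+$.

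\emph{Step 3: deformation.} The vertices lift to three pairs of conjugate points of $Q$. Let $Y$ be the blow-up of $Q$ at these six points, so that $\R Y=\R Q$ and $K_Y^2=2$. The conics through the three vertices give a base point free subsystem of $|-K_Y|$. So $-K_Y$ is nef and big, and $H^1(Y,-3K_Y)=0$ by the Kawamata--Viehweg theorem.

The sextic $\Gamma\cup L_{12}\cup L_{13}\cup L_{23}$ has triple points at the vertices. It therefore defines a real member of $|-3K_Y|$, which is non-singular along its real part. Move the three conjugate pairs to nearby generic positions. The surface becomes a $1$-sphere del Pezzo surface of degree $2$, and the real curve deforms with it by the vanishing of $H^1$. A further small real perturbation in the very ample system $|-3K|$ makes the curve non-singular. These deformations do not change its real scheme.
\end{proof}

\end{document}
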